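\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, hmargin=3cm, vmargin={4cm, 4cm}]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Prescribing nodal sets of Laplacian eigenfunctions by branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a union of $n$ disjoint smooth ovals in $\sph^2$. Krauz proved that, for a suitable metric $g$, the set $C$ is the zero set of an eigenfunction whose eigenvalue $\lambda$ has index $\Theta(n)$, with $\lambda\Vol_g(\sph^2)=\Theta(n)$ and curvature $O(\lambda)$. We give a short proof: glue $n$ round spheres along slits, and add a fixed bump to the height function at each branch point.

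We also give a short proof of his second theorem, which realizes a configuration drawn in the $n\times n$ grid by perturbing a spherical harmonic of degree $O(n)$ together with the round metric. Here the degree is $4n$, and the perturbation of the metric is conformal.
\end{abstract}

\section{Introduction}
The zero set of a Laplacian eigenfunction on a surface is a union of curves. This note concerns the inverse problem on the sphere: the curves are given, and one looks for a metric which makes them a nodal set, keeping the eigenvalue and the geometry under control.

Courant's theorem \cite{Courant} gives the basic restriction. Since $n$ disjoint ovals cut $\sph^2$ into $n+1$ regions, they cannot be the nodal set of any of the first $n$ eigenfunctions.

For the round metric, every nodal set is antipodally symmetric. Eremenko, Jakobson and Nadirashvili \cite{EJN} realized all symmetric configurations of ovals, up to homeomorphism, by spherical harmonics.

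Lisi \cite{Lisi} proved that once the metric may vary, every dividing system of curves on a closed oriented surface is a nodal set. In dimension at least $3$, Enciso and Peralta-Salas \cite{EP} realized separating hypersurfaces by the first nonconstant eigenfunction.

Krauz \cite{Krauz} made Lisi's theorem quantitative on $\sph^2$; we know of no other proof of his estimates. He assembles the sphere from discs, cylinders and pairs of pants with prescribed collars. These pieces come from an extension theorem for metrics, which takes up much of his paper. It is proved by solving a divergence equation under a positivity constraint, using analysis on the non-Hausdorff space of level curves of a function.

\section{Results}
The main result is the following theorem of \cite{Krauz}. Eigenvalues of $-\Delta_g$ are listed with multiplicity as $0=\lambda_1<\lambda_2\leq\cdots$.

\begin{theorem}\label{thm:ovals}
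There are absolute constants $\alpha_1,\ldots,\alpha_4>0$ with the following property. Let $C\subset\sph^2$ be a union of $n\geq1$ disjoint smooth ovals. Then there are a smooth metric $g$ on $\sph^2$, a function $f$ and a number $\lambda$ such that $-\Delta_gf=\lambda f$, $f^{-1}(0)=C$, and
\[
\lambda_{n+1}\leq\lambda\leq\lambda_{\alpha_1n},\qquad
\alpha_2n\leq\lambda\Vol_g(\sph^2)\leq\alpha_3n,\qquad
|\kappa_g|<\alpha_4\lambda ,
\]
where $\kappa_g$ is the Gaussian curvature.
\end{theorem}

For one oval, the height function of the round sphere is a solution. For $n$ ovals we pull this solution back by a branched covering of degree $n$ (section \ref{section:covering}). The only defect of the pulled-back metric is that it vanishes at the branch points, and an explicit local correction repairs this (section \ref{section:metric}). The estimates hold because all branching takes place over eight points chosen in advance. No extension theorem is needed, and no differential equation has to be solved.

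In appendix \ref{section:appendix}, on which nothing else depends, we show that the same construction can also achieve $\lambda=\lambda_{n+1}$.

The second theorem of \cite{Krauz}, which answered a question of Logunov, needs a definition.

\begin{definition}
The $n\times n$ \emph{grid graph} has vertex set $\{0,\ldots,n\}^2\subset\RR^2\cup\{\infty\}=\sph^2$, and its edges are the unit segments between vertices. A union of disjoint ovals \emph{can be drawn} in this graph if it is equivalent to a union of disjoint cycles of the graph. Here two sets are \emph{equivalent} if a homeomorphism of $\sph^2$ takes one to the other.
\end{definition}

\begin{theorem}\label{thm:perturb}
Let $X$ be a nonempty union of disjoint ovals which can be drawn in the $n\times n$ grid graph, and put $\lambda=4n(4n+1)$. There are metrics $g_t$ and functions $f_t$ on $\sph^2$, depending smoothly on $t$ near $0$, such that $-\Delta_{g_t}f_t=\lambda f_t$, the metric $g_0$ is round, $f_0$ is a spherical harmonic of degree $4n$, and $f_t^{-1}(0)$ is equivalent to $X$ for all small $t>0$.
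\end{theorem}

The perturbation built in \cite{Krauz} preserves the area form. Ours preserves the conformal class instead, and is supported in an arbitrarily small disc.

\section{Acknowledgments}
Several ingredients come from earlier work. From Krauz \cite{Krauz} we keep the deduction of the estimates from a finite list of blocks by Neumann bracketing, and the plan of proving theorem \ref{thm:perturb} by resolving the crossings of a chessboard-like spherical harmonic. The latter technique appears earlier in \cite{Lewy,EJN}.

Choosing the function first and reading off the conformal factor (lemma \ref{lemma:conformal}) is the method of Lisi \cite{Lisi}; see also B\'erard, Charron and Helffer \cite{BCH}. Lemma \ref{lemma:covering} is a version, with fixed critical values, of the known fact that every arrangement of $n$ ovals occurs as a rational lemniscate of degree $n$; see Lerario and Lundberg \cite{LL}. Branched coverings are used in \cite{EJN} to prescribe zero sets of harmonic polynomials, and Tysk \cite{Tysk} estimated their spectra in terms of the number of sheets. Lemma \ref{lemma:values} follows the duality proof of Runge approximation due to Lax \cite{Lax} and Malgrange \cite{Malgrange}. All these lemmas are proved below.

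\section{Notation}
We write $g_0$ for the round metric on the unit sphere $\sph^2\subset\RR^3$, which we also regard as the Riemann sphere. The height function $h=x_3$ satisfies $-\Delta_{g_0}h=2h$, and its zero set is the equator $E$.

Theorem \ref{thm:ovals} uses two textbook facts about a closed Riemannian surface; see \cite{Courant,LMP}.
\begin{itemize}
\item \emph{Courant's theorem.} An eigenfunction with eigenvalue $\lambda_k$ has at most $k$ nodal domains.
\item \emph{Neumann bracketing.} Cut the surface into finitely many Lipschitz domains. Each of them has discrete Neumann spectrum, and the number of eigenvalues $\leq\lambda$ of the surface is at most the total number of Neumann eigenvalues $\leq\lambda$ of the domains.
\end{itemize}

\section{Common Lemma}
Both proofs obtain their metrics from one formula.

\begin{lemma}\label{lemma:conformal}
Let $\lambda>0$, and let $f$ be a smooth function on a Riemannian surface $(U,\gamma)$ with $f\Delta_\gamma f<0$ everywhere. Then
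\[
g=\frac{-\Delta_\gamma f}{\lambda f}\,\gamma
\]
is a smooth metric, and it is the only metric conformal to $\gamma$ for which $-\Delta_gf=\lambda f$.
\end{lemma}
\begin{proof}
In dimension two, $\Delta_{\rho\gamma}=\rho^{-1}\Delta_\gamma$ for every smooth $\rho>0$.
\end{proof}

\section{Branched covering}\label{section:covering}
Fix a great circle $\Gamma$ through the poles, and four disjoint closed arcs $I_0^+,I_1^+,I_0^-,I_1^-\subset\Gamma$, with $h>0$ on the first two and $h<0$ on the last two. Let $A$ be the set of their eight endpoints. These choices do not depend on $C$.

\begin{lemma}\label{lemma:covering}
Let $C\subset\sph^2$ be a union of $n\geq1$ disjoint smooth ovals. There are a compact Riemann surface $\Sigma$ and a holomorphic map $\Phi:\Sigma\to\sph^2$ of degree $n$ such that:
\begin{enumerate}
\item every critical point of $\Phi$ has local degree $2$ and lies over $A$;
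\item the pair $(\Sigma,\Phi^{-1}(E))$ is diffeomorphic to $(\sph^2,C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each component of $\sph^2\setminus C$ a sign, so that the two sides of every oval have opposite signs. For each oval $c$ take a copy $S_c$ of $\sph^2$, with equator $E_c$.

Let $\Omega$ be a component of $\sph^2\setminus C$, with sign $s$ and boundary ovals $c_1,\ldots,c_k$. For $j=1,\ldots,k-1$, slit both $S_{c_j}$ and $S_{c_{j+1}}$ along $I^s_{j\bmod2}$ and glue them crosswise, joining each bank of one slit to the opposite bank of the other. Do this for every $\Omega$. An oval borders exactly one component of each sign, so no arc of any sheet is used twice. We obtain a Riemann surface $\Sigma$ with a projection $\Phi$ of degree $n$ onto $\sph^2$. In local coordinates $\Phi$ is $w\mapsto w^2$ at the ends of the slits, and elsewhere it is unbranched. This gives the first property.

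The closed hemispheres of sign $s$ in $S_{c_1},\ldots,S_{c_k}$ have been joined into a connected surface $\Sigma_\Omega$ with boundary circles $E_{c_1},\ldots,E_{c_k}$. It covers a disc with degree $k$ and with $2(k-1)$ simple branch points, so its Euler characteristic is $k-2(k-1)=2-k$. Hence $\Sigma_\Omega$ is a sphere with $k$ holes, as is $\overline\Omega$.

For each oval $c$, identify a thin annulus around $c$ with one around $E_c$, taking $c$ to $E_c$ and preserving the orientation and the signs of the two sides. By the classification of surfaces, after shrinking the annuli these identifications extend to diffeomorphisms $\overline\Omega\to\Sigma_\Omega$. Together they give the second property.
\end{proof}

\section{Construction of metric - Proof of theorem \ref{thm:ovals}}\label{section:metric}
Take $\Phi:\Sigma\to\sph^2$ from lemma \ref{lemma:covering}. It suffices to construct $g$ and $f$ on $\Sigma$ with $f^{-1}(0)=\Phi^{-1}(E)$, since their pullbacks by the diffeomorphism of that lemma then have zero set exactly $C$. We will have $\lambda=2$.

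\subsection{Smoothing the branch points}
Put $u=h\circ\Phi$. Away from the critical points, $\Phi^*g_0$ is a smooth metric and $u$ satisfies $-\Delta_{\Phi^*g_0}u=2u$.

Independently of $C$, fix closed round discs $D_a$ centered at the points $a\in A$, disjoint from each other and from $E$. On each one fix a conformal coordinate $z$ which identifies $D_a$ with $\{|z|\leq1\}$ and $a$ with $0$. Fix also a smooth radial function $b(w)$, compactly supported in $\{|w|<1\}$, with
\[
b(w)=-|w|^2\qquad\text{for }|w|\leq\tfrac12 .
\]

Call a component of $\Phi^{-1}(D_a)$ a \emph{branched disc} if it contains a critical point. It has a coordinate $w$, $|w|\leq1$, in which $\Phi$ is $z=w^2$. Let $s=\pm1$ be the sign of $h(a)$, and let $\Delta_w,\Delta_z$ be the flat Laplacians. Then
\[
su=sh(w^2)>0,\qquad -s\Delta_wu=-4s|w|^2(\Delta_zh)(w^2)\geq0 ,
\]
and the last inequality is strict for $w\neq0$. On the branched disc define
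\[
f=u+s\epsilon b .
\]
For small $\epsilon>0$ we have, on the whole disc,
\[
sf=su+\epsilon b>0,\qquad -s\Delta_wf=-s\Delta_wu-\epsilon\Delta_wb>0 .
\]
Indeed, $su$ has a positive minimum on the disc; for $|w|\leq\frac12$ we have $-s\Delta_wf\geq4\epsilon$; and on $\frac12\leq|w|\leq1$ the function $-s\Delta_wu$ has a positive minimum. As a function of $w$, $u$ depends only on $a$. So we can fix one $\epsilon$ for all eight points $a$, independently of $C$.

On each branched disc let
\begin{equation}\label{eq:metric}
g=\frac{-\Delta_wf}{2f}\,|dw|^2 ,
\end{equation}
and outside the branched discs let $f=u$ and $g=\Phi^*g_0$. By lemma \ref{lemma:conformal}, \eqref{eq:metric} is a smooth metric, and it equals $\Phi^*g_0$ near $|w|=1$, where $f=u$. Thus $g$ and $f$ are smooth on $\Sigma$, and
\[
-\Delta_gf=2f,\qquad f^{-1}(0)=u^{-1}(0)=\Phi^{-1}(E).
\]

\subsection{The estimates}
Let $H$ be one of the two open hemispheres bounded by $\Gamma$. It is simply connected and contains no critical value, so $\Phi^{-1}(H)$ consists of $n$ copies of $H$. Therefore $\Phi^{-1}(\Gamma)$ cuts $\Sigma$ into $2n$ pieces, which we call \emph{blocks}. A block is a Lipschitz domain: its boundary is smooth except for right angles at critical points.

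The metric \eqref{eq:metric} depends only on $a$ and is invariant under $w\mapsto-w$. Hence the metric of a block, viewed on $H$, is determined by the set of those $a\in A$ for which its copy of the half-disc $D_a\cap H$ lies in a branched disc. So every block is isometric to a member of a fixed list of at most $2\cdot2^8$ blocks, the same for all $C$.

Let $v_{\min},v_{\max}>0$ be the least and the greatest area in this list. Let $\kappa_{\max}$ bound the absolute value of the curvature on its members, and let $N$ bound the number of Neumann eigenvalues $\leq2$ of each member. Then
\[
4v_{\min}n\leq\lambda\Vol_g(\Sigma)\leq4v_{\max}n,\qquad |\kappa_g|\leq\kappa_{\max}<(\kappa_{\max}+1)\lambda ,
\]
where the curvature bound extends to $\Phi^{-1}(\Gamma)$ by continuity. By Neumann bracketing, $\Sigma$ has at most $2Nn$ eigenvalues $\leq2$. Since $\lambda=2$ is one of them, $\lambda\leq\lambda_{2Nn}$. Finally, $f$ has $n+1$ nodal domains, so Courant's theorem gives $\lambda\geq\lambda_{n+1}$. This proves theorem \ref{thm:ovals}. \qed

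\section{Proof of theorem \ref{thm:perturb}}
Put $\lambda=4n(4n+1)$ and $L=\Delta_{g_0}+\lambda$. We perturb the standard spherical harmonic of degree $4n$
\[
Y=Q(x_3)\im(x_1+ix_2)^{2n},
\]
where $Q$ is the $2n$-th derivative of the Legendre polynomial of degree $4n$. The polynomial $Q$ has $2n$ simple zeros, all in $(-1,1)$, and $Q(\pm1)>0$. So the zero set of $Y$ consists of $2n$ parallels and $4n$ meridians. Its singular points are the two poles and the \emph{crossings} of a parallel with a meridian.

Identify the sphere without its poles with $(-\frac12,2n+\frac12)\times(\RR/4n\ZZ)$, so that the nodal domains of $Y$ are the unit squares centered at the integer points $(i,j)$, with $Y>0$ when $i+j$ is even. Let $G$ be the graph whose vertices are the centers of the positive squares, with one diagonal edge through each crossing (the Tait graph of this chessboard). It is connected, because any two consecutive rows span a zigzag cycle.

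For a finite polyhedron $K\subset\sph^2$, let $N(K)$ be its regular neighborhood. For a graph, this consists of a disc around each vertex and a band along each edge. Up to ambient isotopy, $N(K)$ is well defined and is unchanged by elementary collapses of $K$ \cite[chapter 3]{RS}. We need two kinds of collapse: deleting an open square together with an open side that lies on no other square, and deleting a vertex of degree one together with its edge.

\begin{lemma}\label{lemma:subgraph}
There is a subgraph $K\subset G$, containing every vertex of $G$, such that $\partial N(K)$ is equivalent to $X$.
\end{lemma}
\begin{proof}
The map $(x,y)\mapsto(x+y,x-y)$ embeds $[0,n]^2$ in the sphere and takes the grid graph into $G$. We identify the grid with its image, and assume that $X$ is a union of disjoint cycles in it.

Color the components of $\sph^2\setminus X$ alternately black and white, with the exterior of the grid white. The closed black set $W$ is a union of grid squares and is a surface with boundary $X$. Hence $\partial N(W)$ is equivalent to $X$. Delete each square of $W$ together with its top side, going through the rows of the grid from top to bottom. This collapses $W$ onto a nonempty subgraph $K\subset G$.

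As long as $K$ misses a vertex, some edge of the connected graph $G$ joins $K$ to a missing vertex; add this edge and this vertex to $K$. Each such step is the inverse of a collapse.
\end{proof}

\begin{lemma}\label{lemma:values}
Let $P\subset\sph^2$ be finite, and let $B$ be an open disc disjoint from $P$. Every function $P\to\RR$ extends to a smooth function $\phi$ on $\sph^2$ such that $L\phi$ has compact support in $B$.
\end{lemma}
\begin{proof}
Let $V$ be the space of smooth $\phi$ with $L\phi\in C_c^\infty(B)$. We must show that a measure $\mu=\sum_{p\in P}c_p\delta_p$ which annihilates $V$ is zero.

The measure $\mu$ lies in the Sobolev space $H^{-2}$ and annihilates $\ker L\subset V$. By the Fredholm alternative, $\mu=Lv$ for some $v\in L^2(\sph^2)$. If $\psi\in C_c^\infty(B)$ is orthogonal to $\ker L$, then $\psi=L\phi$ with $\phi\in V$, and so $\langle v,\psi\rangle=\langle\mu,\phi\rangle=0$. Since $\ker L$ is finite-dimensional, it follows that $v$ agrees on $B$ with an element of $\ker L$. Subtracting that element, we may assume $v=0$ on $B$. On the connected set $\sph^2\setminus P$ we have $Lv=0$, so $v$ is real-analytic there. Hence $v=0$ almost everywhere, and $\mu=0$.
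\end{proof}

\begin{proof}[Proof of theorem \ref{thm:perturb}]
Take $K$ from lemma \ref{lemma:subgraph}. Let $P$ consist of the poles and the crossings, and let $B$ be a disc on whose closure $Y\neq0$. Take $\phi$ from lemma \ref{lemma:values}, with value $1$ at the crossings lying on $K$ and value $-1$ at all other points of $P$. Put
\[
f_t=Y+t\phi .
\]
For small $|t|$ we have $f_t\Delta_{g_0}f_t<0$ on $\overline B$, since this holds for $t=0$. Define $g_t$ on $B$ by lemma \ref{lemma:conformal} with $\gamma=g_0$, and put $g_t=g_0$ elsewhere. As $Lf_t=0$ outside a fixed compact subset of $B$, this is a smooth family of metrics. It is round at $t=0$, and $-\Delta_{g_t}f_t=\lambda f_t$.

It remains to describe $\{f_t\geq0\}$ for small $t>0$. Near each $p\in P$ there is a smooth complex-valued coordinate $\zeta$ with $Y/|\phi|=\im\zeta^k$. At a crossing this holds with $k=2$, because the two factors $Q(x_3)/|\phi|$ and $\im(x_1+ix_2)^{2n}$ are local coordinates. At a pole take $k=2n$ and $\zeta=(Q(x_3)/|\phi|)^{1/k}(x_1+ix_2)$. There are two cases.
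\begin{itemize}
\item If $\phi(p)=-1$, then near $p$ the set is $\{\im\zeta^k\geq t\}$. The positive sectors at $p$ are pulled apart.
\item If $\phi(p)=1$, then near $p$ the set is $\{\im\zeta^2\geq-t\}$. The two positive sectors are joined by a band.
\end{itemize}
Away from $P$, zero is a regular value of $Y$, so the zero set moves by a small isotopy. Thus $\{f_t\geq0\}$ consists of a disc for each vertex of $G$ and a band for each edge of $K$; that is, it is isotopic to $N(K)$. Its boundary $f_t^{-1}(0)$ is therefore equivalent to $X$.
\end{proof}

\appendix
\section{Appendix - The optimal index}\label{section:appendix}
\begin{claim}
In theorem \ref{thm:ovals} one can require $\lambda=\lambda_{n+1}$.
\end{claim}
The proof starts from an elongated sphere in place of the round one. It reduces the eigenvalue count to the nodal set, in the spirit of Cox, Jones and Marzuola \cite{CJM}.

\begin{proof}
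Use coordinates $(x,y)\in\RR\times(\RR/\pi\ZZ)$, where $\zeta=e^{-2(x+iy)}$ is the stereographic coordinate vanishing at the north pole. Replace $h$ by a smooth odd function $h(x)$ such that $h''<0$ for $x>0$, $h'=\cos x$ on $[0,\frac\pi4]$, and $h'=4e^{-4x}$ on $[1,\infty)$. Such a function exists because $4e^{-4}<\cos\frac\pi4$. Replace $g_0$ by $(-h''/h)(dx^2+dy^2)$.

Near $\zeta=0$ we have $h=c-|\zeta|^2$ with $c>0$, and the metric is $4|d\zeta|^2/h$. So both are smooth at the north pole, and by symmetry at the south pole. Now $h$ is an eigenfunction with eigenvalue $1$ and zero set $E$. Sections \ref{section:covering} and \ref{section:metric} apply unchanged with $\lambda=1$. Choose the arcs $I_j^\pm$ and the discs $D_a$ outside $\{|x|\leq\frac\pi4\}$. Then each oval has a collar $\{|x|\leq\frac\pi4\}$ on which $g=dx^2+dy^2$ and $f=\sin x$.

We show that $\int_\Sigma(|\nabla v|^2-v^2)\geq0$ for every smooth $v$ with mean zero on each oval. These are $n$ linear conditions, so the min-max principle then gives $\lambda_{n+1}\geq1$, and the claim follows.

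Outside the collars use Picone's identity
\[
|\nabla v|^2-v^2=\Big|\nabla v-v\frac{\nabla f}{f}\Big|^2+\operatorname{div}\Big(v^2\frac{\nabla f}{f}\Big).
\]
By the divergence theorem, the integral over that region is at least $-\sum\int v^2dy$, summed over the boundary circles of the collars. On a half-collar $0\leq x\leq\frac\pi4$ write $v=\sum_kv_k(x)e^{2iky}$; the other halves are symmetric. It remains to check that
\[
|v_k(\tfrac\pi4)|^2\leq\int_0^{\pi/4}\left(|v_k'|^2+(4k^2-1)|v_k|^2\right)dx .
\]
For $k=0$ we have $v_0(0)=0$, and the right side minus the left side equals $\int_0^{\pi/4}|v_0'-v_0\cot x|^2dx$. For $k\neq0$,
\[
|v_k(\tfrac\pi4)|^2=\int_0^{\pi/4}\left(|v_k|^2\tan x\right)'dx\leq\int_0^{\pi/4}\left(|v_k'|^2+(1+2\tan^2x)|v_k|^2\right)dx ,
\]
and $1+2\tan^2x\leq3\leq4k^2-1$.
\end{proof}

\end{document}
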